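\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PD}{\mathit{PD}}
\numberwithin{equation}{section}

\title[Thresholds for the Kronecker covariance MLE]{A Short Proof of the Sample Size Thresholds\\ for the Kronecker Covariance MLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The matrix normal model can be fitted by maximum likelihood from very few data matrices, but how few depends on the arithmetic of the matrix dimensions. Drton, Kuriki and Hoff determined the sample sizes needed for a bounded likelihood, for existence of the estimator, and for its uniqueness, provided that neither dimension exceeds twice the other. We give a short and self-contained proof of their theorem that uses only linear algebra and calculus. One eigenvalue inequality handles large samples. For small samples, a Schur complement identity reduces the dimensions, as in Euclid's algorithm, without changing the profile likelihood. The same proof yields the classification for real matrices of arbitrary size, which Derksen and Makam obtained from the representation theory of quivers.
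\end{abstract}

\maketitle

\section{Introduction}

\subsection{The matrix normal model}

Data that are indexed by two factors, such as locations and times, arrive as matrices $Y_1,\dots,Y_n\in\R^{m_1\times m_2}$. The centered matrix normal model takes these matrices to be independent and Gaussian, with mean zero and with a covariance matrix $\Sigma_2\otimes\Sigma_1$ that has one factor for the rows and one for the columns. Write $\PD(m)$ for the set of real positive definite $m\times m$ matrices, and put $\Psi_1=\Sigma_1^{-1}\in\PD(m_1)$ and $\Psi_2=\Sigma_2^{-1}\in\PD(m_2)$. Up to constants, the log-likelihood is
\begin{equation}\label{eq:ell}
\ell(\Psi_1,\Psi_2)=nm_2\log\det\Psi_1+nm_1\log\det\Psi_2-\sum_{i=1}^n\tr\bigl(\Psi_1Y_i\Psi_2Y_i^T\bigr).
\end{equation}
Replacing $(\Psi_1,\Psi_2)$ by $(c\Psi_1,c^{-1}\Psi_2)$ with $c>0$ changes neither $\ell$ nor $\Psi_2\otimes\Psi_1$.

In practice $\ell$ is maximized iteratively \cite{Dut}, so one would like to know beforehand whether a maximum likelihood estimator (MLE) exists and whether it is unique. In small samples the answer is irregular.

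\begin{example}[\cite{DKH}]\label{ex:four}
Let $n=2$ and $m_2=4$. With probability one, there is a single MLE if $m_1=5$, there are many if $m_1=6$ or $m_1=8$, and there is none if $m_1=7$.
\end{example}

\subsection{Sample size thresholds and earlier work}

We use the terminology of \cite{DKH}. The data have a positive density, so ``almost surely'' (a.s.) means ``outside a Lebesgue null set''.

\begin{definition}
The MLE \emph{exists} if $\ell$ attains its supremum. It \emph{exists uniquely} if, moreover, $\Psi_2\otimes\Psi_1$ is the same at every local maximizer. The \emph{thresholds} $N_b$, $N_e$ and $N_u$ of the pair $(m_1,m_2)$ are characterized as follows: $\ell$ is a.s.\ bounded above exactly when $n\ge N_b$, the MLE exists a.s.\ exactly when $n\ge N_e$, and it exists uniquely a.s.\ exactly when $n\ge N_u$.
\end{definition}

Soloveychik and Trushin \cite{ST} showed that $n>m_1/m_2+m_2/m_1$ suffices for a.s.\ unique existence. Drton, Kuriki and Hoff \cite{DKH} found the thresholds for $m_2\le m_1\le 2m_2$. Their proof takes the case $n\ge3$ from \cite{ST}. For $n=2$ it passes to the Kronecker canonical form, identifies certain minimal ranks with the value of an integer program, and computes critical points explicitly.

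Two later proofs cover all dimensions. Both start from the correspondence between likelihood and stability in invariant theory due to Am\'endola, Kohn, Reichenbach and Seigal \cite{AKRS}, and both transfer results from $\mathbb C$ to $\R$. Derksen and Makam \cite{DM} then apply theorems of Kac, King and Schofield on quiver representations. Derksen, Makam and Walter \cite{DMW}, who also treat tensors, reduce the dimensions by castling transforms \cite{SK}. They settle the terminal cases with theorems of Andreev, Vinberg, Elashvili and Popov on generic stabilizers.

\subsection{Contributions}

Our purpose is to give an elementary proof of the main theorem of \cite{DKH}, which reads as follows.

\begin{theorem}\label{thm:main}
For $2\le m_2\le m_1\le 2m_2$, the thresholds are
\[
(N_b,N_e,N_u)=
\begin{cases}
(1,1,3)&\text{if } m_1=m_2,\\
(2,2,2)&\text{if } m_1=m_2+1,\\
(2,2,3)&\text{if } m_1-m_2\ge2 \text{ and } m_1-m_2 \text{ divides } m_2,\\
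(3,3,3)&\text{in all other cases.}
\end{cases}
\]
\end{theorem}

The restriction on the dimensions would not shorten our argument. We therefore prove the following form of \cite[Theorem~1.2]{DM}, from which Theorem~\ref{thm:main} is read off. Throughout, we let
\[
\Delta=m_1^2+m_2^2-nm_1m_2,\qquad d=\gcd(m_1,m_2).
\]

\begin{theorem}\label{thm:general}
Let $m_1,m_2,n$ be positive integers.
\begin{enumerate}
\item[(i)] If $\Delta<0$, then the MLE exists uniquely a.s.
\item[(ii)] If $\Delta=0$ or $\Delta=d^2$, then the MLE exists a.s. It is a.s.\ unique if and only if $d=1$.
\item[(iii)] For every other value of $\Delta$, the function $\ell$ is a.s.\ unbounded above.
\end{enumerate}
\end{theorem}

The proof works with the real likelihood function from start to finish, and it invokes none of the results cited in this paper. Several of its ideas do have precedents. The descent on the dimensions is the castling recursion of \cite{DMW}; a parallel recursion is known for tight fusion frames \cite{FMW}. The determinant identity behind it was proved by Drton, Grosdos and McCormack \cite[Section~3]{DGM}, by a Cauchy--Binet expansion, and used to find the MLE when $nm_2=m_1+1$. We obtain the identity from one Schur complement, in a form that also transports null sets, and we iterate it. This replaces the canonical forms and rank computations of \cite{DKH} and the orbit geometry of \cite{DMW}. The other main simplification is the eigenvalue bound \eqref{eq:det}, which we have not seen elsewhere. It replaces the analysis of degenerating sequences in \cite{ST,DKH} and the stability theorems used in \cite{DM,DMW}.

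After some preliminaries (Section~\ref{sec:prelim}), we treat the cases $\Delta<0$ (Section~\ref{sec:negative}), $\Delta=0$ (Section~\ref{sec:square}) and $\Delta>0$ (Section~\ref{sec:positive}). Section~\ref{sec:conclusion} concludes, and the appendix assembles the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Concavity along geodesics}

The critical points of $\ell$ are the solutions of
\begin{equation}\label{eq:score}
\sum_{i=1}^nY_i\Psi_2Y_i^T=nm_2\Psi_1^{-1},\qquad
\sum_{i=1}^nY_i^T\Psi_1Y_i=nm_1\Psi_2^{-1}.
\end{equation}
The first lemma expresses the geodesic concavity of $\ell$, an observation of Wiesel \cite{Wie}.

\begin{lemma}\label{lem:concave}
Any critical point of $\ell$ is a global maximizer. If two maximizers have different Kronecker products, then $\Psi_2\otimes\Psi_1$ is unbounded on the set of maximizers.
\end{lemma}

\begin{proof}
Let $(\Psi_1,\Psi_2)$ be critical and let $(\Psi_1',\Psi_2')$ be arbitrary. Simultaneous diagonalization provides invertible matrices $U$ and $V$ and real numbers $a_j,b_k$ such that the curve
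\[
\Psi_1(t)=U\diag(e^{ta_j})U^T,\qquad \Psi_2(t)=V\diag(e^{tb_k})V^T,\qquad t\in\R,
\]
passes through the first pair at $t=0$ and the second at $t=1$. Put $x_{jk}=a_j+b_k$ and $c_{jk}=\sum_i(U^TY_iV)_{jk}^2$. Then $f(t)=\ell(\Psi_1(t),\Psi_2(t))$ is an affine function of $t$ minus $\sum_{j,k}c_{jk}e^{tx_{jk}}$. Since $f'(0)=0$,
\[
f(0)-f(t)=\sum_{j,k}c_{jk}\bigl(e^{tx_{jk}}-1-tx_{jk}\bigr)\ge0,
\]
which proves the first claim. If $f(1)=f(0)$, then every $c_{jk}x_{jk}$ vanishes, so the whole curve consists of maximizers. If the two Kronecker products differ, then some $x_{jk}\neq0$, and $\Psi_2(t)\otimes\Psi_1(t)=(V\otimes U)\diag(e^{tx_{jk}})(V\otimes U)^T$ is unbounded in $t$.
\end{proof}

In particular, local maximizers are global. Each data set thus has exactly one of four \emph{types}: $\ell$ is unbounded above; $\ell$ is bounded above but has no maximizer; there are several MLEs; or the MLE exists uniquely.

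\subsection{Profile likelihood}

We identify the data with the $m_1\times nm_2$ matrix $Y=(Y_1,\dots,Y_n)$. When $Y$ has rank $m_1$, we define for $\Psi\in\PD(m_2)$
\[
S(\Psi)=Y(I_n\otimes\Psi)Y^T\in\PD(m_1),\qquad
g_Y(\Psi)=m_2\log\det S(\Psi)-m_1\log\det\Psi .
\]

\begin{lemma}\label{lem:profile}
If $Y$ has rank less than $m_1$, then $\ell$ is unbounded above. If $Y$ has rank $m_1$, then $\ell$ is bounded above if and only if $g_Y$ is bounded below, and the MLEs correspond bijectively to the minimizers of $g_Y$ taken up to positive scalars.
\end{lemma}

\begin{proof}
If $v^TY=0$ for a unit vector $v$, then $\ell(I+tvv^T,I)=nm_2\log(1+t)-\tr(YY^T)$ is unbounded. If $Y$ has rank $m_1$, let $x_1,\dots,x_{m_1}>0$ be the eigenvalues of the diagonalizable matrix $\Psi_1S(\Psi)$. Then
\[
\ell(\Psi_1,\Psi)=\sum_j(nm_2\log x_j-x_j)-n\,g_Y(\Psi).
\]
For fixed $\Psi$, the sum is largest exactly when all $x_j=nm_2$, that is, at $\Psi_1=nm_2S(\Psi)^{-1}$, and its maximum does not depend on $\Psi$. Finally, two matrices $\Psi$ give the same product $\Psi\otimes S(\Psi)^{-1}$ if and only if they are proportional.
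\end{proof}

\subsection{Invariance}\label{sec:invariance}

Transposing all $Y_i$ exchanges the two arguments of $\ell$. Replacing all $Y_i$ by $AY_iB$, with $A$ and $B$ invertible, turns $\ell(\Psi_1,\Psi_2)$ into $\ell(A^T\Psi_1A,B\Psi_2B^T)$ plus a constant. Neither operation changes the type of the data.

\section{A sufficient condition for unique existence}\label{sec:negative}

\subsection{Zero blocks}

Call a pair of integers $(j,k)$ with $1\le j\le m_1$ and $1\le k\le m_2$ \emph{large} if
\[
\frac{j}{m_1}+\frac{k}{m_2}\ge1.
\]
The data have a \emph{large zero block} if, for some large pair, there are matrices $U\in\R^{m_1\times j}$ and $V\in\R^{m_2\times k}$ of full column rank with $U^TY_iV=0$ for all $i$. The absence of such a block is the rank condition of \cite[Section~3]{DKH}, which goes back to \cite{ST} and is a real version of stability in the sense of King \cite{King}.

\begin{proposition}\label{prop:coercive}
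If the data have no large zero block, then the MLE exists uniquely.
\end{proposition}

\begin{proof}
By compactness there is an $\epsilon>0$ such that $\sum_i\|U^TY_iV\|_F^2\ge\epsilon$ whenever $(j,k)$ is large and $U$ and $V$ have $j$ and $k$ orthonormal columns, respectively.

Let $\Psi_1$ and $\Psi_2$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_{m_1}$ and $\mu_1\ge\dots\ge\mu_{m_2}$, with orthonormal eigenvectors $u_a$ and $v_b$. The matrix $K=\Psi_2\otimes\Psi_1$ has order $N=m_1m_2$ and extreme eigenvalues $\kappa_{\max}=\lambda_1\mu_1$ and $\kappa_{\min}=\lambda_{m_1}\mu_{m_2}$. Write $\ell=n\log\det K-\epsilon\tau$, so that
\[
\epsilon\tau=\sum_{a,b}\lambda_a\mu_b\sum_i(u_a^TY_iv_b)^2 .
\]
Keeping only the terms with $a\le j$ and $b\le k$ shows that
\begin{equation}\label{eq:large}
\lambda_j\mu_k\le\tau\qquad\text{for every large pair }(j,k).
\end{equation}

For $s=1,\dots,N-1$, the pair $\bigl(\lceil s/m_2\rceil,\lceil(N-s)/m_1\rceil\bigr)$ is large, because $s/N+(N-s)/N=1$. Among these pairs each first index occurs $m_2$ times and each second index occurs $m_1$ times, except that the first index $m_1$ and the second index $m_2$ each occur once less. Multiplying the corresponding inequalities \eqref{eq:large} therefore gives $\det K/\kappa_{\min}\le\tau^{N-1}$. The pairs $(1,m_2)$ and $(m_1,1)$ are also large, so $\kappa_{\min}\kappa_{\max}\le\tau^2$. Hence
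\begin{equation}\label{eq:det}
\det K\;\le\;\kappa_{\min}\,\tau^{N-1}\;\le\;\kappa_{\max}^{-1}\,\tau^{N+1}.
\end{equation}
The functions $\tau^{n(N\pm1)}e^{-\epsilon\tau}$ are bounded for $\tau>0$. So there is a constant $C$, depending only on the data, with
\[
e^{\ell}=(\det K)^ne^{-\epsilon\tau}\le C\min\{\kappa_{\min},\kappa_{\max}^{-1}\}^n .
\]

Consequently, on the set where $\ell\ge\ell(I,I)$, the eigenvalues of $K$ lie in a fixed interval $[R^{-1},R]$. If we rescale a pair in this set so that $\mu_1=1$, then all eigenvalues of $\Psi_1$ and $\Psi_2$ lie in $[R^{-2},R]$. Such pairs form a compact set, so $\ell$ attains its supremum. Since $K$ is bounded on the set of maximizers, Lemma~\ref{lem:concave} gives uniqueness.
\end{proof}

\subsection{Generic data}

A parameter count, of a kind that is standard for quivers \cite{Sch}, now recovers the bound of \cite{ST}.

\begin{proposition}\label{prop:count}
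If $\Delta<0$, then a.s.\ the data have no large zero block.
\end{proposition}

\begin{proof}
Suppose that $U^TY_iV=0$ for all $i$, where $(j,k)$ is large. There are only finitely many large pairs and finitely many ways to permute the rows and columns of the data. After such permutations and a change of basis in the column spaces of $U$ and $V$, we may assume that $U^T=(I_j,P)$ and $V^T=(I_k,Q)$. The equations $U^TY_iV=0$ then express the $njk$ entries in the leading $j\times k$ blocks of $Y_1,\dots,Y_n$ as polynomials in $P$, $Q$ and the remaining entries of the data.

Largeness gives $m_1-j\le km_1/m_2$ and $m_2-k\le jm_2/m_1$. The number of entries in $P$ and $Q$ is thus
\[
j(m_1-j)+k(m_2-k)\le jk\Bigl(\frac{m_1}{m_2}+\frac{m_2}{m_1}\Bigr)<njk .
\]
So the data lie in the image of a polynomial map of fewer than $nm_1m_2$ variables, and such an image is a null set in $\R^{nm_1m_2}$.
\end{proof}

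\section{Square matrices}\label{sec:square}

If $\Delta=0$, then $m_1/m_2$ is a positive rational root of $x^2-nx+1$, which forces $m_1=m_2$ and $n=2$. Here we use the block diagonal critical points of \cite[Section~4]{DKH} and verify them directly.

\begin{proposition}\label{prop:square}
If $m_1=m_2=m$ and $n=2$, then the MLE exists a.s. It is a.s.\ unique if and only if $m=1$.
\end{proposition}

\begin{proof}
Almost surely $Y_1$ is invertible and $Y_1^{-1}Y_2$ has $m$ distinct complex eigenvalues. Then there is a real invertible $B$ with $B^{-1}Y_1^{-1}Y_2B=\diag(W_1,\dots,W_r)$, where each block is a scalar or has the form $\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$. In both cases $W_hW_h^T=W_h^TW_h=\rho_hI$ with $\rho_h\ge0$. By Section~\ref{sec:invariance} we may assume that $Y_1=I$ and $Y_2=\diag(W_1,\dots,W_r)$. For any $c_1,\dots,c_r>0$, the block diagonal matrices
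\[
\Psi_1=\diag\Bigl(\frac{2m}{c_h(1+\rho_h)}\,I\Bigr),\qquad\Psi_2=\diag(c_hI)
\]
solve \eqref{eq:score}, so they maximize $\ell$ by Lemma~\ref{lem:concave}.

If $r\ge2$, then these $\Psi_2$ are not all proportional, and the MLE is not unique. For $m\ge2$ this happens on the non-empty open set where $Y_1^{-1}Y_2$ has $m$ distinct real eigenvalues. For $m=1$, uniqueness follows from Lemma~\ref{lem:profile}.
\end{proof}

\section{Rectangular matrices}\label{sec:positive}

\subsection{Dual data}

Keep $n$ fixed and put $m_1'=nm_2-m_1$.

\begin{lemma}\label{lem:dual}
Suppose that $m_1'>0$. For each of the four types, the data sets of that type form a null set in dimensions $(m_1,m_2)$ if and only if they do so in dimensions $(m_1',m_2)$.
\end{lemma}

\begin{proof}
Let $G$ be an invertible matrix of order $nm_2$. Let $Y$ consist of the first $m_1$ rows of $G$, and let $Z$ consist of the last $m_1'$ rows of $G^{-T}$. We regard $Z$ as $n$ data matrices of size $m_1'\times m_2$. Both $Y$ and $Z$ have full row rank.

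For $\Psi\in\PD(m_2)$, the positive definite matrix $H=G(I_n\otimes\Psi)G^T$ has leading block $Y(I_n\otimes\Psi)Y^T$. Its inverse has trailing block $Z(I_n\otimes\Psi^{-1})Z^T$, and this block is the inverse of the Schur complement of the leading block of $H$. Therefore
\[
\det\bigl(Y(I_n\otimes\Psi)Y^T\bigr)=(\det G)^2(\det\Psi)^n\det\bigl(Z(I_n\otimes\Psi^{-1})Z^T\bigr).
\]
Taking logarithms gives
\begin{equation}\label{eq:dual}
g_Y(\Psi)=g_Z(\Psi^{-1})+2m_2\log|\det G| .
\end{equation}
By Lemma~\ref{lem:profile}, $Y$ and $Z$ have the same type.

By Fubini's theorem, a set of matrices $Y$ is null if and only if the set of invertible $G$ that produce them is null. The same is true for $Z$, because $G\mapsto G^{-T}$ is a diffeomorphism of the set of invertible matrices. For a given type the two sets of matrices $G$ coincide, and the lemma follows.
\end{proof}

\subsection{Descent}

The integers $m_1$ and $m_1'$ are the two roots of $x^2-nm_2x+m_2^2=\Delta$, so we can descend by Vieta jumping.

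\begin{proposition}\label{prop:descent}
Suppose that $\Delta>0$. If $\Delta\ne d^2$, then $\ell$ is a.s.\ unbounded above. If $\Delta=d^2$, then a.s.\ the MLE exists, uniquely when $d=1$ and non-uniquely when $d>1$.
\end{proposition}

\begin{proof}
We use induction on $m_1+m_2$. After transposing we may assume that $m_1\ge m_2$. Note that
\[
m_1m_1'=m_2^2-\Delta .
\]

If $m_1'<0$, then $\Delta>m_2^2\ge d^2$. The matrix $Y$ has fewer columns than rows, so $\ell$ is unbounded by Lemma~\ref{lem:profile}.

If $m_1'=0$, then $d=m_2$ and $\Delta=d^2$. The matrix $Y$ is square and a.s.\ invertible, and then $g_Y(\Psi)=2m_2\log|\det Y|$ is constant. By Lemma~\ref{lem:profile} the MLE exists, and it is unique exactly when $m_2=1$.

If $m_1'>0$, then $m_1'<m_2^2/m_1\le m_1$. The pair $(m_1',m_2)$ has the same $\Delta$ and the same $d$ as $(m_1,m_2)$. The claim holds for it by induction, and Lemma~\ref{lem:dual} carries the claim over to $(m_1,m_2)$.
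\end{proof}

\begin{example}
For $n=2$, one step followed by a transposition takes $(m_1,m_2)$ to $(m_2,2m_2-m_1)$. The four cases of Example~\ref{ex:four} become
\[
(5,4)\to(4,3)\to(3,2)\to(2,1),\qquad(6,4)\to(4,2),\qquad(7,4)\to(4,1),\qquad(8,4).
\]
At $(2,1)$, $(4,2)$ and $(8,4)$ the profile likelihood is constant, and only at $(2,1)$ does this leave a single MLE. At $(4,1)$ there are two observations in $\R^4$, and the likelihood is unbounded.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The thresholds of the matrix normal model rest on two elementary facts. Inequality \eqref{eq:det} confines the maximizers to a compact set when the data have no large zero block, and this holds a.s.\ when $\Delta<0$. Identity \eqref{eq:dual} shows that every problem with $\Delta>0$ is a disguised form of one in which $Y$ has at least as many rows as columns. The divisibility condition in Theorem~\ref{thm:main} records whether the descent ends at a square $Y$. Only pairs of square data matrices need a separate computation.

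We have not reproduced the finer results of \cite{DKH} on minimal ranks, which the thresholds turn out not to require. Nor have we treated the tensor models of \cite{DMW}. Our proof of \eqref{eq:det} is specific to two Kronecker factors, and it would be interesting to find an equally direct substitute for three or more.

\appendix

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $\Delta<0$, combine Propositions~\ref{prop:coercive} and~\ref{prop:count}. For $\Delta=0$ we have $n=2$ and $m_1=m_2=d$, and Proposition~\ref{prop:square} applies. For $\Delta>0$, use Proposition~\ref{prop:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:general} to each sample size.

For $n=1$ we have $\Delta=m_2^2+m_1(m_1-m_2)$. If $m_1=m_2$, then $\Delta=d^2$ with $d\ge2$, so the MLE exists a.s.\ but is not a.s.\ unique. If $m_1>m_2$, then $\Delta>d^2$ and $\ell$ is a.s.\ unbounded.

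For $n=2$ we have $\Delta=(m_1-m_2)^2$. If $m_1=m_2$, then $\Delta=0$ and $d\ge2$, so again the MLE exists a.s.\ but is not a.s.\ unique. If $m_1>m_2$, then $\Delta>0$. Since $d=\gcd(m_1-m_2,m_2)$, we have $\Delta=d^2$ exactly when $m_1-m_2$ divides $m_2$. In that case the MLE exists a.s., and it is a.s.\ unique exactly when $d=m_1-m_2$ equals $1$. Otherwise $\ell$ is a.s.\ unbounded.

For $n\ge3$ we have $m_1/m_2+m_2/m_1\le5/2<n$, so $\Delta<0$ and the MLE exists uniquely a.s.

In every case, each of the three properties holds a.s.\ precisely from the stated sample size onward.
\end{proof}

\end{document}
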